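\documentclass[a4paper,10pt,reqno]{amsproc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\newtheorem{ques}[thm]{Question}
\newtheorem{Empty}[thm]{}
\newcommand{\Step}[1]{\begin{Empty}\textbf{#1}\end{Empty}}

\newcommand{\oM}{\overline{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\Ga}{\Gamma}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Rigid curves on $\oM_{0,n}$ without arithmetic breaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

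\begin{abstract}
Castravet and Tevelev asked whether a rigid curve that intersects the interior of $\oM_{0,n}$ can remain irreducible modulo every prime. We construct such a curve, smooth over $\ZZ$, for every $n\ge10$. For every $n\ge16$ we construct infinitely many, which are moreover rigid in every characteristic. We also show, without reduction mod $p$, that all curves on the blown-up planes of the hypergraph construction are numerically sums of $F$-curves.
\end{abstract}

\maketitle

\section{Introduction}

The moduli space $\oM_{0,n}$ of stable rational curves with $n$ markings is stratified by topological type. The closures of the one-dimensional strata are the \emph{$F$-curves}, and the $F$-conjecture predicted that they span the Mori cone. This is true for $n\le7$ by Keel and McKernan \cite{KM} and for $n=8$ by Fedorchuk and Mellit \cite{FM}. Alexeev \cite{A1,A2} has recently disproved it for large $n$.

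Keel and McKernan also showed that if a curve intersects the interior $M_{0,n}$ and spans an edge of the Mori cone, then it is rigid in the following sense (see \cite[Def.~1.1, Thm.~2.2]{CT}).

\begin{defn}\label{rigid def}
A complete irreducible curve $C$ on a variety $X$ \emph{moves} if there are a flat family of complete curves $S\to B$ over a curve germ $(b_0\in B)$ and a morphism $h:S\to X$ such that $h(S)$ is a surface and $h(S_{b_0})=C$ as sets. Otherwise $C$ is \emph{rigid}.
\end{defn}

Thus not even a multiple of a rigid curve can be deformed. This is stronger than rigidity of the map $C\to X$, of which Chen \cite{Ch} gave examples using Teichm\"uller curves.

\Step{Arithmetic breaks.}
Castravet and Tevelev \cite{CT} obtained a rigid curve on $\oM_{0,12}$ from the dual Hesse configuration, and a rigid map from a configuration of lines and conics. The first curve becomes reducible in characteristic $3$ and the second in characteristic $5$. They used these \emph{arithmetic breaks} to write both classes as sums of $F$-curves, and asked whether a break always occurs.

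\begin{ques}[{\cite[Question 1.5]{CT}}]\label{question}
Does some $\oM_{0,n}$ contain a rigid curve that intersects the interior and has irreducible reduction at every prime?
\end{ques}

The curves without breaks that they found, from Gr\"unbaum's configuration, all move. Alexeev's long lists of rational functions \cite[Thm.~1.1]{A1} do not answer the question either: they contain the markings $\infty,0,1,2,t$, which force a break at $2$.

We answer Question~\ref{question} affirmatively, in a stronger form. Let $C\subset\oM_{0,n}$ be defined over a number field with ring of integers $R$. We say that $C$ has \emph{good reduction everywhere} if its closure in $\oM_{0,n;R}$ is smooth over $R$, and each geometric fiber is irreducible and intersects the interior.

\Step{Geometric progressions.}
In our first examples the markings are powers of the parameter.

\begin{thm}\label{main}
For every $n\ge10$ there is a closed embedding $\PP^1_\ZZ\hookrightarrow\oM_{0,n;\ZZ}$ such that every fiber intersects the interior and the fiber in characteristic $0$ is a rigid curve. For $n=10$ one can take
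$$t\mapsto(\infty,\ t^{-7},\ t^{-5},\ t^{-3},\ t^{-1},\ 1,\ t,\ t^2,\ t^5,\ t^7).$$
For $n\ge14$ one can take
$$t\mapsto(0,\ \infty,\ 1,\ t,\ t^2,\ \ldots,\ t^{n-3}),$$
and then the fibers are rigid in every characteristic.
\end{thm}

So for $n\ge14$ the curve cannot be broken by reducing it, nor by deforming it after reduction. Good reduction holds because cyclotomic polynomials $\Phi_d$ and $\Phi_{d'}$ can acquire a common root only if one of $d,d'$ divides the other. Rigidity comes from the arithmetic progressions among the exponents. These curves are closures of one-parameter subgroups in the torus of the Losev--Manin space \cite{LM}, or projections of such closures. Moon and Swinarski \cite{MS} used that torus for a different purpose, to decompose classes of curves fixed by finite groups.

\Step{Infinitely many curves.}
Our second construction uses the surfaces $\Bl_{p_1,\ldots,p_n}\PP^2\subset\oM_{0,n}$ of \cite[Section~3]{CT}, with all the points on a triangle.

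\begin{thm}\label{infinite}
For every $n\ge16$, infinitely many numerical classes on $\oM_{0,n}$ contain a rational curve, defined over a cyclotomic field, which has good reduction everywhere and is rigid in every characteristic.
\end{thm}

\Step{Sums of $F$-curves.}
For the decomposition of classes on these surfaces, breaks turn out to be unnecessary.

\begin{thm}\label{Fsum}
Let $p_1,\ldots,p_n\in\PP^2$ be distinct points that do not lie on a (possibly reducible) conic. Then every curve on $\Bl_{p_1,\ldots,p_n}\PP^2\subset\oM_{0,n}$ is numerically a sum of $F$-curves with non-negative integer coefficients.
\end{thm}

In \cite{CT} this is proved for lines and exceptional curves (Prop.~3.3) and for the Hesse curve (Section~7). Theorem~\ref{Fsum} covers every curve of the hypergraph construction, as well as the curves of Theorem~\ref{infinite}.

Two problems remain open. First, for $5\le n\le7$ no rational curve that intersects the interior is rigid \cite[proof of Cor.~2.9]{CT}. So Theorem~\ref{main} settles Question~\ref{question} for rational curves except when $n=8,9$, which we have not been able to decide. Second, we do not know whether the curves of Theorem~\ref{main} are all sums of $F$-curves.

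\Step{Structure of the paper.}
Section~\ref{normal} contains preliminaries. In Section~\ref{progressions} we prove good reduction of geometric progressions and Theorem~\ref{main} for $n\ge14$. Section~\ref{small} treats $10\le n\le13$. Theorem~\ref{Fsum} is proved in Section~\ref{sums}, and Theorem~\ref{infinite} in Sections~\ref{triangle} and~\ref{triangle rigid}.

Unless a base ring is indicated, we work over an algebraically closed field $k$ of arbitrary characteristic.

\section{Rigidity and the normal bundle}\label{normal}

The results of this section are standard.

\begin{lemma}\label{family}
Suppose that $C$ moves on a projective variety $X$. Then the family in Def.~\ref{rigid def} can be chosen with $B$ smooth, $S$ integral and the general fiber irreducible. For general $b$, the curve $C_b=h(S_b)$ is numerically a positive multiple of $C$ and lies in any given Zariski open neighborhood of $C$. Infinitely many of the $C_b$ are distinct.
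\end{lemma}

\begin{proof}
Replace $S$ by the normalization of a component with two-dimensional image, and $B$ by the Stein factorization. Then the general fiber is irreducible. It is not contracted, and its image varies, because $h(S)$ is a surface. The cycle $h_*[S_b]$ is numerically equivalent to $h_*[S_{b_0}]$, which is supported on $C$. The statement about neighborhoods follows from properness of $S\to B$.
\end{proof}

\begin{prop}\label{criterion}
Let $C\cong\PP^1$ be a curve on a smooth projective variety $X$. If $H^0(C,N_{C/X})=0$, then $C$ is rigid.
\end{prop}

\begin{proof}
Let $\cI$ be the ideal of $C$. By assumption, $\cI/\cI^2$ is a sum of line bundles of positive degree. Suppose that $C$ moves, and take a family as in Lemma~\ref{family}. The ideal $\cI\cO_S$ is non-zero. After blowing it up we may assume that $\cI\cO_S=\cO_S(-Z)$ for an effective Cartier divisor $Z$. The surface $S$ is still integral, hence flat over $B$.

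On each component $\Theta$ of $S_{b_0}$, the line bundle $\cO_S(-Z)$ is a quotient of the pull-back of $\cI/\cI^2$. So $Z\cdot\Theta\le0$, with strict inequality if $\Theta$ dominates $C$. Therefore $Z\cdot S_{b_0}<0$. But a general fiber is not contained in $Z$, so $Z\cdot S_b\ge0$, a contradiction.
\end{proof}

\Step{Cross-ratios.}\label{cross}
We call the forgetful maps $\oM_{0,n}\to\oM_{0,4}\cong\PP^1$ \emph{cross-ratios}. Their product is a closed embedding over $\ZZ$ \cite{GHP}. Hence a rational map from an integral scheme to $\oM_{0,n;\ZZ}$ is a morphism as soon as all its cross-ratios are. The pull-back of the boundary point $ij|lm$ is the sum of the boundary divisors $\de_I$ with $i,j\in I$ and $l,m\notin I$ \cite{Ke}.

\section{Curves in $\oM_{0,n}$ from geometric progressions}\label{progressions}

Let $A\subset\ZZ$ be a finite set containing $0$ and $1$, and let $n=|A|+2$. We label the markings by $\{o,\infty\}\cup A$ and consider the rational map
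$$f_A:\PP^1\dashrightarrow\oM_{0,n},\qquad x_o=0,\quad x_\infty=\infty,\quad x_a=t^a\quad(a\in A).$$

\begin{prop}\label{good}
The map $f_A$ extends to a closed embedding $\PP^1_\ZZ\to\oM_{0,n;\ZZ}$, and every fiber intersects the interior.
\end{prop}

\begin{proof}
For $d\ge1$ write $i\sim_dj$ if $i,j\in A$ and $i\equiv j\bmod d$. For four distinct markings $i,j,l,m$ we have, omitting the factors that involve $\infty$,
$$\frac{(x_i-x_j)(x_l-x_m)}{(x_i-x_l)(x_j-x_m)}=\pm t^e\prod_d\Phi_d(t)^{e_d},$$
$$e_d=[i\sim_dj]+[l\sim_dm]-[i\sim_dl]-[j\sim_dm].$$
Here a bracket is $1$ if the relation holds and $0$ otherwise.

In no characteristic does $\Phi_d$ vanish at $0$ or, after homogenizing, at $\infty$. If $\Phi_d$ and $\Phi_{d'}$ have a common root in characteristic $p$, then $d'/d$ is an integral power of $p$. So the cross-ratio is a morphism $\PP^1_\ZZ\to\PP^1_\ZZ$, provided that $e_d$ and $e_{d'}$ never have opposite signs when $d\mid d'$.

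By symmetry, suppose that $e_{d'}<0<e_d$ and $i\sim_{d'}l$. Then $i\sim_dl$, so $e_d>0$ forces both $i\sim_dj$ and $l\sim_dm$. Now all four markings are congruent mod $d$, and $e_d=0$, a contradiction.

By \ref{cross}, $f_A$ is a morphism. The cross-ratio $x_1/x_0$ equals $t$, so $f_A$ is a section of a forgetful map, hence a closed embedding. The functions $t^a$ are distinct in every characteristic, so every fiber intersects the interior.
\end{proof}

We write $C_A$ for the image of $f_A$ over $k$.

\begin{notn}
Let $V_r\subset k[t^{\pm1}]$ be the span of $t^{-r},\ldots,t^r$. Note that a polynomial of degree greater than $2r$ with non-zero constant term divides no non-zero element of $V_r$. For $a<b<c$ in $A$ and a family of functions $h=(h_a)_{a\in A}$ we put
$$g=\gcd(b-a,c-b),\qquad T_{a,b,c}(h)=\frac{c-b}{g}\,h_a-\frac{c-a}{g}\,h_b+\frac{b-a}{g}\,h_c.$$
For an arithmetic progression this is $h_a-2h_b+h_c$.
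\end{notn}

\begin{defn}\label{admissible}
A family of Laurent polynomials $(h_a)_{a\in A}$ is \emph{admissible} if
\begin{enumerate}
\item $T_{a,b,c}(h)\equiv0\bmod(t^g-1)$ for all $a<b<c$;
\item $h_b-h_a$ has a pole of order at most $b-a$ at $t=0$, for all $a<b$;
\item the same bound holds at $t=\infty$.
\end{enumerate}
The families $h_a=u+av$ with $u\in k[t^{\pm1}]$ and $v\in V_1$ are admissible, and we call them \emph{trivial}. After subtracting a trivial family we may assume that $h_0=h_1=0$.
\end{defn}

Normalize $x_o=0$, $x_\infty=\infty$, $x_0=1$, so that the other $x_a$ are coordinates on $M_{0,n}$. A rational section $\xi$ of $f_A^*T_{\oM_{0,n}}$ is then given by the functions $h_a=\xi(x_a)/x_a\in k(t)$, with $h_0=0$. It is tangent to $C_A$ exactly when $h_a=ah_1$ for all $a$.

\begin{lemma}\label{fields}
If $\xi$ is regular for $t\ne\infty$, then the $h_a$ are Laurent polynomials satisfying \textup{(1)} and \textup{(2)}. If $\xi$ is regular at $t=\infty$, then they satisfy \textup{(3)}. In particular, if all admissible families are trivial, then $C_A$ is rigid.
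\end{lemma}

\begin{proof}
Where $\xi$ is regular and a cross-ratio $\lambda$ is finite, $\xi(\lambda)$ is regular. For $a<b$ we have $\xi(x_b/x_a)=t^{b-a}(h_b-h_a)$ and $\xi(x_a/x_b)=t^{a-b}(h_a-h_b)$. This shows that the $h_a$ are Laurent polynomials, and gives (2) and (3).

For (1), put $\beta=(b-a)/g$ and $\gamma=(c-a)/g$. Write $t^{b-a}-1=(t^g-1)P$ and $t^{c-a}-1=(t^g-1)Q$, so that $P\equiv\beta$ and $Q\equiv\gamma$ modulo $t^g-1$. The cross-ratio $\lambda=(x_c-x_a)/(x_b-x_a)$ restricts to $Q/P$ on $C_A$, and
$$\xi(\lambda)=\frac{W}{(t^g-1)P^2},\qquad\xi(1/\lambda)=\frac{-W}{(t^g-1)Q^2},$$
where $W=P\,t^{c-a}(h_c-h_a)-Q\,t^{b-a}(h_b-h_a)$. As $\beta$ and $\gamma$ are coprime, one of $P,Q$ is non-zero at each root of $t^g-1$. Hence $t^g-1$ divides $W$. But $W\equiv\beta(h_c-h_a)-\gamma(h_b-h_a)=T_{a,b,c}(h)$.

Finally, $H^1(\PP^1,T_{\PP^1})=0$, so every section of the normal bundle lifts to a global section $\xi$. If its family is trivial, then $\xi$ is tangent to $C_A$. Now apply Prop.~\ref{criterion}.
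\end{proof}

\begin{thm}\label{interval}
If $A=\{0,1,\ldots,m\}$ with $m\ge11$, then $C_A$ is rigid in every characteristic.
\end{thm}

\begin{proof}
Let $h$ be admissible with $h_0=h_1=0$. By (2) and (3), all $h_a$ lie in $V_1$. So the congruences (1) with $g\ge3$ are equalities, and in particular
$$h_a-2h_{a+3}+h_{a+6}=0,\qquad h_a-2h_{a+4}+h_{a+8}=0.$$
Define a linear map $\ell$ on polynomials in $z$ of degree at most $m$ by $\ell(z^a)=h_a$. It kills all multiples of $(z-1)^2P$ and of $(z-1)^2Q$, where
$$P=(1+z+z^2)^2,\qquad Q=(1+z+z^2+z^3)^2.$$
These polynomials are coprime over every field. Since $m-2\ge9$, every polynomial of degree at most $m-2$ can be written as $P'P+Q'Q$ with $\deg Q'\le3$, and then both summands have degree at most $m-2$. Thus $\ell$ kills all multiples of $(z-1)^2$. It also kills $1$ and $z$, so $\ell=0$. We conclude by Lemma~\ref{fields}.
\end{proof}

Together with Prop.~\ref{good}, this proves Theorem~\ref{main} for $n\ge14$.

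\section{A rigid curve on $\oM_{0,10}$}\label{small}

In this section $k$ has characteristic $0$.

\Step{Set-up.}
Let
$$A=\{-7,-5,-3,-1,0,1,2,5,7\}.$$
If $h$ satisfies (2) and (3) of Def.~\ref{admissible}, and $h_0=h_1=0$, then
\begin{equation}\label{sizes}
h_{-1},h_2\in V_1,\qquad h_{-3},h_{-5},h_{-7},\ h_7-h_5\in V_2,\qquad h_5,h_7\in V_3.
\end{equation}
We use nine of the expressions $T_{a,b,c}(h)$:
$$\begin{array}{l|c|c}
&(a,b,c)&g\\ \hline
T_1=h_{-7}+h_7&(-7,0,7)&7\\
T_2=h_{-7}-2h_{-1}+h_5&(-7,-1,5)&6\\
T_3=h_{-5}+h_7&(-5,1,7)&6\\
T_4=h_{-5}+h_5&(-5,0,5)&5\\
T_5=h_{-3}-2h_2+h_7&(-3,2,7)&5\\
T_6=h_{-3}+h_5&(-3,1,5)&4\\
T_7=h_{-7}-2h_{-3}&(-7,-3,1)&4\\
T_8=2h_{-5}-3h_{-1}+h_7&(-5,-1,7)&4\\
T_9=h_{-1}-2h_2+h_5&(-1,2,5)&3
\end{array}$$
They satisfy the identities
\begin{align}
T_1-T_2-T_3+T_4&=2h_{-1},\label{I}\\
T_3-T_4-T_5+T_6&=2h_2,\label{II}\\
2T_6+T_7+T_8&=T_1+2T_4-3h_{-1}.\label{III}
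\end{align}

\begin{prop}\label{eleven}
All admissible families for $A$, $A\cup\{3\}$ and $A\cup\{3,6\}$ are trivial.
\end{prop}

\begin{proof}
Let $h$ be admissible for $A$, with $h_0=h_1=0$. As $T_1\in V_3$ is divisible by $t^7-1$, it vanishes. By \eqref{sizes}, all $h_a$ now lie in $V_2$, so $T_2=\ldots=T_5=0$. By \eqref{I}, $h_{-1}=0$. By \eqref{II}, $T_6=2h_2$ lies in $V_1$. It is divisible by $t^4-1$, so $h_2=T_6=0$. Therefore
$$h_5=h_7=-h_{-3}=-h_{-5}=-h_{-7},\qquad T_7=T_9=h_5.$$
So $h_5\in V_2$ is divisible by $(t^4-1)(t^2+t+1)$, and $h=0$.

For the two larger sets it follows that $h_3,h_6\in V_1$. The triple $(-3,0,3)$ gives $h_3=0$, and then $(0,3,6)$ gives $h_6=0$.
\end{proof}

By Prop.~\ref{good} and Lemma~\ref{fields}, this proves Theorem~\ref{main} for $n=11,12,13$.

For $n=10$ we compose $f_A$ with the map $\pi:\oM_{0,11}\to\oM_{0,10}$ that forgets $o$. The result is a closed embedding over $\ZZ$, because the cross-ratio $(x_1-x_0)/(x_0-x_{-1})$ equals $t$, and its fibers intersect the interior. It remains to prove the following.

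\begin{thm}\label{ten}
The curve $C=\pi(C_A)\subset\oM_{0,10}$ is rigid.
\end{thm}

\begin{proof}
By Prop.~\ref{criterion} it suffices to show that every global section $\xi$ of $T_{\oM_{0,10}}|_C$ is tangent to $C$. We try to lift $\xi$ to $C_A$ and show that the obstruction vanishes.

\smallskip\noindent\emph{Step 1: the obstruction.}
For $t\ne0,\infty$ the markings $o$ and $\infty$ lie on the same component. For $t=0$ (resp.\ $t=\infty$) the marking $o$ lies on the same component as the marking $7$ (resp.\ $-7$). So forgetting $o$ never contracts a component to a node, and $\pi$ is smooth along $C_A$. Hence $\xi$ has a regular lift over $t\ne\infty$ and another over $t\ne0$.

Let $h$ be the family of the first lift. It satisfies (1) and (2) of Def.~\ref{admissible}. The second lift differs from the first by a displacement of $x_o$. So there is $\eps\in k(t)$ such that the family $h_a-\eps(t^{-a}-1)$ satisfies (3). Let $\eps=\sum\eps_jt^j$ be its expansion at $t=\infty$.

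We may replace $(h_a,\eps)$ by $(h_a-\phi\,(t^{-a}-1),\ \eps-\phi)$ for any $\phi\in t^5(t-1)^{-1}k[t]$. Indeed, the new $h$ is a family of Laurent polynomials that lifts $\xi$. Condition (1) is preserved because $T_{a,b,c}$ of the family $(t^{-a}-1)$ is divisible by $(t^g-1)^2$. Condition (2) is preserved because $a<b$ implies $a\le5$. In this way we arrange that $\eps_j=0$ for $j\ge5$ and for $j=0$. Since $a<b$ implies $b\ge-5$, the terms with $j\le-5$ do not affect (3), and we discard them. Thus
$$\eps=\sum_{0<|j|\le4}\eps_jt^j.$$
If $\eps=0$, then $h$ is admissible, hence trivial by Prop.~\ref{eleven}, and we are done.

\smallskip\noindent\emph{Step 2: congruences.}
The family $h'_a=h_a-\sum_{j>a}\eps_jt^{j-a}$ satisfies (2) and (3). After subtracting a trivial family we have $h'_0=h'_1=0$, so $h'$ satisfies \eqref{sizes}. From now on $T_1,\ldots,T_8$ are evaluated on $h'$. Condition (1) for $h$ becomes
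\begin{align}
T_{b-g,b,b+g}(h')&\equiv\sum_{i=1}^g(\eps_{b+i}-\eps_{b+i-g})\,t^i&&\bmod(t^g-1),\label{congr}\\
T_8&\equiv\sum_{i=1}^4(\eps_{i-1}+\eps_{i+3}-2\eps_{i-5})\,t^i&&\bmod(t^4-1).\label{congr8}
\end{align}
We ignore constant terms. By \eqref{sizes}, $T_1,\ldots,T_5$ lie in $V_3$ and have the same coefficients $\rho$ at $t^3$ and $\rho'$ at $t^{-3}$. The congruence for $T_1$ gives
$$\rho=\eps_3-\eps_{-4},\qquad\rho'=\eps_4-\eps_{-3}.$$
The congruences for $T_2$ and $T_3$ give $\rho+\rho'=\eps_2-\eps_{-4}=\eps_4-\eps_{-2}$. Hence we can put
$$w=\eps_3-\eps_{-3}=\eps_2-\eps_4=\eps_{-4}-\eps_{-2}.$$
The other coefficients are read off from \eqref{congr}:
$$\begin{array}{c|cccc}
&t^{-2}&t^{-1}&t&t^2\\ \hline
T_1&-\eps_{-2}&-\eps_{-1}&\eps_1&\eps_2\\
T_2&w&\eps_4-\eps_{-2}&0&\eps_1\\
T_3&-\eps_{-1}&0&\eps_2-\eps_{-4}&w\\
T_4&w&\eps_4-\eps_{-1}&\eps_1-\eps_{-4}&w\\
T_5&\eps_{-4}-\eps_3&-\eps_1&\eps_3-\eps_{-2}&\eps_{-3}-\eps_{-1}
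\end{array}$$

\smallskip\noindent\emph{Step 3: the three identities.}
Since $h'_{-1}\in V_1$, identity \eqref{I} gives
$$\eps_1=\eps_2=:u,\qquad\eps_{-1}=\eps_{-2}=:v,\qquad2h'_{-1}=ut-vt^{-1}+\text{const}.$$
Thus $\eps_4=u-w$ and $\eps_{-4}=v+w$. Now reduce modulo $t^4-1$ and record the coefficients of $(t,t^2,t^3)$. By \eqref{congr} and \eqref{congr8},
\begin{gather*}
T_6=(u-v,\ \eps_3-v,\ u-w),\qquad T_7=(v,\ v,\ -v-w),\\
T_8=(u-2v-3w,\ u-2\eps_{-3},\ u-2v).
\end{gather*}
Since $h'_2\in V_1$, the coefficient of $t^2$ in \eqref{II} gives $(w-v)-2w+(\eps_3-v)=0$. So $\eps_3=2v+w$, $\eps_{-3}=2v$, $\rho=v$ and $\rho'=u-2v-w$. Identity \eqref{III} now reads
\begin{multline*}
(3u-3v-3w,\ \ u-v+2w,\ \ 3u-3v-3w)\\
=\big(\tfrac92u-8v-5w,\ \ u-v+4w,\ \ 2u+\tfrac32v-2w\big).
\end{multline*}
Hence $w=0$, $3u=10v$ and $2u=9v$. So $u=v=0$, and $\eps=0$.
\end{proof}

\section{Curves on blow-ups of $\PP^2$ are sums of $F$-curves}\label{sums}

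Let $p_1,\ldots,p_n\in\PP^2$ be distinct points not on a conic. Let $S$ be their blow-up, $H$ the class of a line and $E_i$ the exceptional curves. We identify a line through at least two of the points with the set $L$ of indices of the points on it, and write $\tilde L$ for its proper transform. We need the following result.

\begin{thm}[{\cite[Thm.~3.1, Prop.~3.3]{CT}}]\label{CT}
Projecting the points $p_i$ from a variable point of $\PP^2$ defines a closed embedding $F:S\to\oM_{0,n}$. We have $F^*\de_L=\tilde L$, and $F^*\de_{L\setminus\{i\}}=E_i$ if $i\in L$ and $|L|\ge3$. All other boundary divisors pull back to zero. The classes of exceptional curves and of proper transforms of arbitrary lines are sums of $F$-curves.
\end{thm}

As in \cite{CT}, $\De_I=\De_{I^c}$ denotes the formal class of degree $1$ on $\de_I$ and degree $0$ on the other boundary divisors. We put $\De_I=0$ if $|I|\le1$. The $F$-curve of a partition $I,J,K,(I\cup J\cup K)^c$ has class
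$$\De_{I\cup J}+\De_{I\cup K}+\De_{J\cup K}-\De_I-\De_J-\De_K-\De_{I\cup J\cup K}.$$
This expression vanishes if one of $I,J,K$ is empty.

\begin{lemma}\label{conic}
The class $F_*(2H-\sum_iE_i)$ is a sum of $\sum_L(|L|-2)$ $F$-curves.
\end{lemma}

\begin{proof}
By Theorem~\ref{CT}, $F_*H=\sum_L\De_L$ and $F_*E_i=\sum_{L\ni i}(\De_L-\De_{L\setminus\{i\}})$. For $i\in L$, the partition $\{i\},L_{<i},L_{>i},L^c$ gives the class
$$(\De_{L_{\le i}}-\De_{L_{<i}})+(\De_{L_{\ge i}}-\De_{L_{>i}})-(\De_L-\De_{L\setminus\{i\}}).$$
It is zero if $i$ is the first or last element of $L$, and is an $F$-curve otherwise. When we sum over $i\in L$, each of the first two brackets telescopes to $\De_L$. Summing over $L$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Fsum}]
By Theorem~\ref{CT} we need only consider irreducible curves of class $dH-\sum m_iE_i$ with $d\ge2$. Order the points so that $m_1\ge m_2\ge\ldots\ge m_n\ge0$. By B\'ezout's theorem, $m_1+m_2\le d$. The class equals
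$$m_2\Big(2H-\sum_iE_i\Big)+(m_1-m_2)(H-E_1)+(d-m_1-m_2)H+\sum_{i\ge3}(m_2-m_i)E_i.$$
Each term is a sum of $F$-curves by Lemma~\ref{conic} or Theorem~\ref{CT}.
\end{proof}

\begin{ex}
The Hesse curve is a conic through five of the twelve points of the dual Hesse configuration. The nine lines with four points contribute $18$ $F$-curves in Lemma~\ref{conic}. Each of the seven remaining exceptional curves contributes $3$. The total, $39$, agrees with \cite[Section~7]{CT}.
\end{ex}

\section{The triangle construction}\label{triangle}

\Step{Set-up.}
Let $v_1,v_2,v_3$ be the coordinate points of $\PP^2$. The three sides of the coordinate triangle, with the vertices removed, consist of the points
$$(0:1:-z),\qquad(-z:0:1),\qquad(1:-z:0)\qquad(z\in k^*).$$
We call $z$ the \emph{coordinate} of the point. Three points with coordinates $z_1,z_2,z_3$, one on each side, have determinant $1-z_1z_2z_3$.

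For $n=16$ we take the sets of exponents
$$A_1=\{-1,0,1,2\},\qquad A_2=\{-2,-1,0,1,2\},\qquad A_3=\{-2,-1,0,1\}.$$
For larger $n$ we enlarge these sets by one element at a time, always adding a missing exponent of the smallest possible absolute value. Let $M$ be the largest absolute value that occurs.

For $\eta\in k^*$ and $a\in A_i$, let $p_{i,a}$ be the point with coordinate $\eta^a$ on the side opposite to $v_i$. Our $n$ points are the $p_{i,a}$ and the three vertices. We call $\eta$ \emph{general} if $\eta^j\ne1$ for $1\le j\le3M$. In that case the points are distinct and do not lie on a conic. The lines through three or more of them are the sides and the lines
$$L_{abc}=\{p_{1,a},p_{2,b},p_{3,c}\},\qquad a+b+c=0.$$
So the incidences depend neither on the general $\eta$ nor on the characteristic. Let $F_\eta:S_\eta\to\oM_{0,n}$ be the embedding of Theorem~\ref{CT}, and let $E_{i,a}$ be the exceptional curve over $p_{i,a}$.

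Let $Y_\eta$ be the blow-up of only the nine points $p_{i,a}$ with $|a|\le1$. The proper transforms $D_1,D_2,D_3$ of the sides form a cycle $D\sim-K_{Y_\eta}$ with $D\cdot D_i=0$. In particular $D$ is nef and $D^2=0$. For $r\ge2$ put
$$\alpha=\sum_{i=1}^3(E_{i,1}-E_{i,-1}),\qquad e_r=E_{1,0}+r\alpha+3r^2D.$$
Then $\alpha^2=-6$ and $\alpha\cdot D_i=\alpha\cdot E_{1,0}=0$. Hence $e_r^2=-1$, $e_r\cdot D_1=1$ and $e_r\cdot D_2=e_r\cdot D_3=0$.

The classes $e_r$ are translates of a section of a rational elliptic surface. The next argument uses the classical period map of an anticanonical cycle \cite{Lo}.

\begin{lemma}\label{section}
If $\eta$ is general, then $e_r$ is the class of a $(-1)$-curve on $Y_\eta$. This curve meets $D$ only at the point of $D_1$ with coordinate $\eta^{6r}$.
\end{lemma}

\begin{proof}
Let $G=0$ be a plane curve that avoids the vertices. The coordinates of its intersection points with the three sides have products $G(v_2)/G(v_3)$, $G(v_3)/G(v_1)$ and $G(v_1)/G(v_2)$. So the total product is $1$. Consequently, if $\Theta\subset Y_\eta$ is the proper transform of such a curve, then
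\begin{equation}\label{period}
\text{the product of the coordinates of $\Theta\cap D$ equals }\eta^{-\alpha\cdot\Theta}.
\end{equation}

By Riemann--Roch, $e_r$ is effective. Since $D$ is nef and $e_r\cdot D=1$, we can write $e_r=\sigma+Z$, where $\sigma$ is irreducible with $\sigma\cdot D=1$, and $\Theta\cdot D=0$ for every component $\Theta$ of $Z$. By adjunction, $\sigma^2\ge-1$ and $\Theta^2\ge-2$.

We claim that $\alpha\cdot\Theta=0$. This is clear if $\Theta=D_i$. Otherwise $\Theta$ is disjoint from $D$, so $\eta^{\alpha\cdot\Theta}=1$ by \eqref{period}. The intersection form on $D^\perp$ is negative semi-definite, so $(\alpha\cdot\Theta)^2\le12$. As $\eta$ is general, the claim follows.

Thus $e_r\cdot\Theta=E_{1,0}\cdot\Theta\ge0$. The equality
$$-1=e_r^2=\sigma^2+\sigma\cdot Z+e_r\cdot Z$$
now forces $\sigma^2=-1$ and $\sigma\cdot Z=e_r\cdot Z=0$. Then $Z^2=0$, so $Z$ is numerically proportional to $D$ by the Hodge index theorem. Since $\sigma\cdot Z=0$, we get $Z=0$. The last statement follows from \eqref{period}, because $\alpha\cdot e_r=-6r$.
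\end{proof}

If $\eta$ is general and $\eta^{6r-2}=1$, this curve passes through $p_{1,2}$ and avoids the other points not yet blown up. Its proper transform $\Ga\subset S_\eta$ is a smooth rational curve of class $e_r-E_{1,2}$. It is disjoint from the proper transforms of the sides and from the exceptional curves over the vertices. Its plane degree is $9r^2>1$, so $F_\eta(\Ga)$ intersects the interior.

\begin{prop}\label{model}
Suppose that $N=6r-2$ is divisible by two distinct primes greater than $3M$. Let $\zeta$ be a primitive $N$-th root of unity and $R=\ZZ[\zeta]$. Then there is a closed subscheme of $\oM_{0,n;R}$, smooth over $R$, whose fiber at any geometric point is the curve $F_\eta(\Ga)$, where $\eta$ is the image of $\zeta$.
\end{prop}

\begin{proof}
In characteristic $p$, the order of $\eta$ is the part of $N$ prime to $p$. This exceeds $3M$, so $\eta$ is general at every point of $\Spec R$. The $n$ points are therefore disjoint sections of $\PP^2_R$ with the same incidences in all fibers. Let $S_R$ be their blow-up.

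Let $\ell_{ij}$ be the linear form that cuts out the line through the $i$-th and $j$-th points. The cross-ratio of the projections of four points $i,j,l,m$ is $(\ell_{ij}\ell_{lm}:\ell_{il}\ell_{jm})$. If no three of them are collinear, this is the pencil of conics through them. If exactly three are, it is the pencil of lines through the fourth, after cancelling a common factor. If all four are, it is a constant unit. In each case it has no base points on any fiber of $S_R$. By \ref{cross} we get a morphism $S_R\to\oM_{0,n;R}$. It is proper and a closed embedding on all geometric fibers, hence a closed embedding.

The line bundle of class $e_r-E_{1,2}$ has $h^0=1$ on every fiber of $S_R$. By cohomology and base change, it defines a relative Cartier divisor whose fibers are the smooth curves $\Ga$.
\end{proof}

\section{Rigidity of the triangle curves}\label{triangle rigid}

\begin{thm}\label{trigid}
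Let $\zeta\in k^*$ be general with $\zeta^{6r-2}=1$. Then the curve $C=F_\zeta(\Ga)$ is rigid on $\oM_{0,n}$.
\end{thm}

\begin{proof}
\emph{Step 1: functions that are invertible near $C$.}
At a point of $M_{0,n}$, represent the markings $v_1,v_2,v_3$ by vectors $W_1,W_2,W_3\in k^2$ with sum zero. The markings $p_{1,a}$, $p_{2,b}$, $p_{3,c}$ are then represented by
$$W_2-y_{1,a}W_3,\qquad W_3-y_{2,b}W_1,\qquad W_1-y_{3,c}W_2.$$
The functions $y_{i,a}$ are cross-ratios, and they are coordinates on $M_{0,n}$. If these three markings coincide, then $y_{1,a}y_{2,b}y_{3,c}=1$. Hence this relation holds on $\de_{L_{abc}}$.

For the projection from $(X_1:X_2:X_3)\in\PP^2$ we may take $W_i$ to be the image of $X_i$ times the $i$-th basis vector. So $F_\eta$ is given by
\begin{equation}\label{param}
y_{1,a}=\eta^aX_2/X_3,\qquad y_{2,b}=\eta^bX_3/X_1,\qquad y_{3,c}=\eta^cX_1/X_2.
\end{equation}

Let $U$ be the complement of the boundary divisors that are disjoint from $C$. By Theorem~\ref{CT}, every remaining boundary divisor is of the form $\de_I$, where either
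\begin{itemize}
\item $I$ contains no vertex, or $I=\{v_i,p_{i,a}\}$; or
\item $I$ consists of all the points on one side except one $p_{i,a}$.
\end{itemize}
We compute orders of vanishing by \ref{cross}. In the first case, no $y_{j,b}$ has a zero or pole along $\de_I$. In the second case, say for $i=1$, all $y_{1,b}$ have order $0$, all $y_{2,b}$ have order $-1$, and all $y_{3,b}$ have order $1$. Therefore the functions
$$\lambda_a=y_{1,a}/y_{1,0},\qquad\mu_b=y_{2,b}/y_{2,0},\qquad\nu_c=y_{3,c}/y_{3,0},\qquad\Pi=y_{1,0}\,y_{2,0}\,y_{3,0}$$
are regular and invertible on $U$. On $C$ we have $\mu_1=\zeta$. After shrinking $U$ around $C$, we may assume that all values of $\mu_1$ are general.

Suppose that $C$ moves. By Lemma~\ref{family} there are infinitely many complete irreducible curves $C'\subset U$ that intersect the interior and are numerically positive multiples of $C$. Fix one of them. The functions above are constant on it.

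\smallskip\noindent\emph{Step 2: $C'$ lies on one of the surfaces $S_\eta$.}
Call a triple $(a,b,c)$ with $a+b+c=0$ \emph{forced} if $\tilde L_{abc}\cdot\Ga>0$. For a forced triple, $C'$ meets $\de_{L_{abc}}$, so $\Pi\lambda_a\mu_b\nu_c=1$ on $C'$.

The triples $(0,0,0)$, $(0,1,-1)$ and $(0,-1,1)$ are forced, because for them $\tilde L\cdot\Ga=\tilde L\cdot E_{1,0}=1$. So is every triple with an entry of absolute value at least $2$. Indeed, the multiplicities of the plane curve are at most $3r^2+r$ at the nine points, $1$ at $p_{1,2}$ and $0$ elsewhere, so $\tilde L\cdot\Ga\ge9r^2-2(3r^2+r)-1>0$.

The triple $(0,0,0)$ gives $\Pi=1$. Let $\eta$ be the value of $\mu_1$ on $C'$. We obtain successively
$$\begin{array}{ll}
(2,-2,0),\ (2,0,-2):&\mu_{-2}=\nu_{-2}=\lambda_2^{-1};\\
(1,-2,1),\ (1,1,-2):&\nu_1=\mu_1=\eta,\quad\lambda_1=\lambda_2\eta^{-1};\\
(0,1,-1),\ (0,-1,1):&\nu_{-1}=\mu_{-1}=\eta^{-1};\\
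(2,-1,-1):&\lambda_2=\eta^2;\\
(0,2,-2),\ (-1,2,-1):&\mu_2=\eta^2,\quad\lambda_{-1}=\eta^{-1}.
\end{array}$$
Any further exponent $a$ forms a forced triple with $-\lfloor a/2\rfloor$ and $-\lceil a/2\rceil$, which have smaller absolute value. By induction, $\lambda_a$, $\mu_a$ and $\nu_a$ equal $\eta^a$ whenever they are defined. Since $\Pi=1$, formula \eqref{param} shows that $C'\subset F_\eta(S_\eta)$.

\smallskip\noindent\emph{Step 3: there are finitely many possibilities for $C'$.}
By Theorem~\ref{CT}, the boundary divisors pull back to $S_\eta$ by the same formulas as to $S_\zeta$, and their pull-backs generate the Picard group. So the class of $C'$ on $S_\eta$ is a positive multiple of $e_r-E_{1,2}$. Its image on $Y_\eta$ is an irreducible curve of negative intersection with $e_r$. Hence it is the $(-1)$-curve of Lemma~\ref{section}.

As $C'\cdot E_{1,2}>0$, this $(-1)$-curve passes through $p_{1,2}$. Therefore $\eta^{6r}=\eta^2$. There are finitely many such $\eta$, and each of them determines $C'$. This is a contradiction.
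\end{proof}

\begin{proof}[Proof of Theorem~\ref{infinite}]
For any two distinct primes $q,q'>3M$, the number $N=4(qq')^2$ has the form $6r-2$. By Prop.~\ref{model} and Theorem~\ref{trigid}, it gives a rational curve over the $N$-th cyclotomic field that has good reduction everywhere and is rigid in every characteristic. The degree of this curve on the boundary divisor $\de_{\{v_1,p_{1,0}\}}$ is $9r^2-(3r^2-1)=6r^2+1$. So these curves have infinitely many different classes.
\end{proof}

\end{document}
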